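# The coupon-collector threshold for zero-error list decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q/(q-1)$ channel replaces each input symbol by an arbitrary different symbol from an alphabet of size $q$. Its zero-error capacity with lists of size $\ell$ is exponentially small in $q$ when $\ell=q-1$, and inverse polynomial when $\ell\ge q\ln q$. We determine how the transition occurs. For every fixed $0<\varepsilon<1$, the capacity at list size $\varepsilon q\ln q$ is $\exp(-(1+o(1))q^{1-\varepsilon})$. The capacity is at least inverse polynomial if and only if $\ell\ge q\ln q-q\ln\ln q-O(q)$. The best previous upper bound, due to Bhandari and Radhakrishnan, was $\exp(-\Omega(q^{1-6\varepsilon}))$ for $\varepsilon<1/6$. We also find the corresponding exponent for zero-error list recovery. The proof iterates the partition-and-symmetrize idea that Costa and Dalai used for perfect hashing.

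## 1. Introduction

Throughout, $q\ge3$, $[q]=\{1,\dots,q\}$, and logarithms are natural. A sequence of symbols *misses* $a\in[q]$ if $a$ does not occur in it.

Call $C\subseteq[q]^n$ an **$(s,\ell)$-code** if any $\ell+1$ distinct words of $C$ have a coordinate in which they miss fewer than $s$ symbols. Equivalently, every product $S_1\times\dots\times S_n$ with $|S_i|=q-s$ contains at most $\ell$ codewords. This is zero-error list recovery with input lists of size $q-s$ and output lists of size $\ell$. Define
$$
\operatorname{cap}_s(q,\ell)=\limsup_{n\to\infty}\frac1n\ln\max\{|C|: C\subseteq[q]^n\text{ is an }(s,\ell)\text{-code}\}.
$$

The main case is $s=1$, where any $\ell+1$ codewords must show all $q$ symbols in some coordinate. The quantity $\operatorname{cap}(q,\ell)=\operatorname{cap}_1(q,\ell)$ is the zero-error list-decoding capacity of the $q/(q-1)$ channel, whose study goes back to Elias [6]. Let $n(m,q,\ell)$ be the least length of a $(1,\ell)$-code with $m$ words.

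### Previous results

The case $\ell=q-1$ is perfect hashing. Fredman and Komlós [7] showed that $\operatorname{cap}(q,q-1)=e^{-q+O(\ln q)}$. Their upper bound was refined in [3, 4, 9] and their lower bound in [12, 13], among other works. Körner [10] showed that $\operatorname{cap}(q,q)$ is also exponentially small. At the other end, random codes have inverse polynomial rate once $\ell\ge q\ln q$.

The problem studied in [1, 2] is to determine how the capacity passes between these two regimes. To our knowledge, the best upper bounds are the following.

- Chakraborty, Radhakrishnan, Raghunathan and Sasatte [2] proved that $\operatorname{cap}(q,\ell)\le e^{-\Omega(q)}$ for $\ell\le1.58q$.
- Bhandari and Radhakrishnan [1] proved that, for $\varepsilon<1/6$, large $q$ and sufficiently large $m$,
$$
n(m,q,\varepsilon q\ln q)=\Omega\big(\exp(q^{1-6\varepsilon}/8)\,\ln m\big).
$$
They remark that a more careful analysis replaces $6$ by $4$, and so reaches $\varepsilon<1/4$.

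Random coding gives $\operatorname{cap}(q,\varepsilon q\ln q)\ge\exp(-(1+o(1))q^{1-\varepsilon})$. Thus the power of $q$ in the exponent was not known for any $\varepsilon\in(0,1)$. For $1/4\le\varepsilon<1$, it was not known whether the capacity is superpolynomially small.

### New results

Write
$$
\lambda=\ell/q,\qquad u=qe^{-\lambda}.
$$
Up to an additive error of $1$, the number $u$ is the expected number of symbols missed by $\ell$ independent uniform symbols.

**Theorem 1.** There are absolute constants $c,K>0$ such that, for all $q\ge3$ and $\ell\ge q-1$,

(a) $\quad q^{-K}e^{-Ku}\le\operatorname{cap}(q,\ell)\le q^Ke^{-cu}$;

(b) $\quad\displaystyle\left|\ln\frac1{\operatorname{cap}(q,\ell)}-u\right|\le K\,\frac{\ln(2+\lambda)}{\lambda}\,u+K\ln q$.

**Corollary 2.** Let $q\to\infty$.

(i) For fixed $0<\varepsilon<1$ and $\ell=\lfloor\varepsilon q\ln q\rfloor$,
$$
\operatorname{cap}(q,\ell)=\exp\big(-(1+o(1))q^{1-\varepsilon}\big).
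$$
Moreover, $n(m,q,\ell)=\exp\big((1+o(1))q^{1-\varepsilon}\big)\ln m$, uniformly for $m\ge(\ell+1)^4$.

(ii) For $\ell=\ell(q)\ge q-1$, we have $\operatorname{cap}(q,\ell)\ge q^{-O(1)}$ if and only if
$$
\ell\ge q\ln q-q\ln\ln q-O(q).
$$

For list recovery, the exponent is that of a Poisson lower tail.

**Theorem 3.** Let $q\to\infty$, and suppose that $\lambda\to\infty$, $u/\ln q\to\infty$, $s\ge1$, and $s/u\to\kappa\in[0,1)$. Then, with $0\ln0=0$,
$$
\operatorname{cap}_s(q,\ell)=\exp\big(-(1-\kappa+\kappa\ln\kappa+o(1))\,u\big).
$$

The lower bounds on capacity come from standard random coding. The matching upper bounds are the new contribution. When $\lambda$ stays bounded, Theorem 1 determines the exponent only up to a constant factor. In particular, it does not improve the bounds for perfect hashing.

### Method

Costa and Dalai [3], building on Dalai, Guruswami and Radhakrishnan [4], partition a code into subcodes on which selected coordinates are harmless. They then choose a part with probability proportional to its size. The symbol frequencies within the parts are uncontrolled. Their key step is to use the fact that the remaining codeword is distributed as a *mixture* of the parts, and to symmetrize over the parts before optimizing.

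We use this idea once for each word of a long list. We partition a set of tuples of codewords into pieces, each lying in a product $C_1\times\dots\times C_t$ of subcodes. We choose a piece with probability proportional to its size, and draw the next word from the uniform mixture of $C_1,\dots,C_t$. Symmetrizing over the subcodes shows that, whatever their frequencies, new symbols arrive essentially no faster than in the coupon-collector process (Lemma 5).

Two other ideas are borrowed. Freezing the coordinates that are close to showing all symbols comes from [2] and is also used in [1]. The partition in Lemma 7 is a version of the density-restoring partition of Göös, Pitassi and Watson [8], and is related to the spread approximations of Kupavskii and Zakharov [11].

## 2. An explicit bound

All our upper bounds follow from one inequality. Put
$$
\rho=1-\frac1q,\qquad u_t=q\rho^t.
$$
Fix integers $1\le s\le q/2$ and $\ell\ge q-1$, and real parameters $0<y<1$ and $0<h\le u_\ell$. Define
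$$
y_t=y\,\frac{\ell u_\ell}{t u_t}\qquad(q-1\le t\le\ell).
$$
For $t\ge q-1$ we have $y_t/y_{t+1}=\rho(t+1)/t\le1$. Hence $0<y_t\le y_\ell=y$. Set
$$
\eta=\sum_{t=q-1}^{\ell-1}\frac{\ell}{t(t+1)}\left(\frac{\big(1+\sqrt{h/u_t}\big)^2}{1-y_{t+1}}-1\right)\ \ge0\tag{1}
$$
and
$$
\delta=\ell e^{2-h}+(1-y)^{-s}(1-y_{q-1})^{-(s-1)}\exp\big(-(1-\eta)\,y\,u_\ell\big).\tag{2}
$$

**Proposition 4.** Every $(s,\ell)$-code $C\subseteq[q]^n$ of size $m\ge(\ell+1)^4$ satisfies
$$
\ln m\le32\,\ell^4\,\delta\,n.
$$
In particular, $\operatorname{cap}_s(q,\ell)\le32\ell^4\delta$.

Sections 3–5 prove this proposition. Sections 6–8 deduce the theorems.

## 3. Missing symbols

For a sequence $\sigma$ of symbols, let $U(\sigma)\subseteq[q]$ be the set of symbols it misses. Put
$$
\alpha_t=\frac1q-\frac\rho t,\qquad\beta_t=\frac\rho t\big(\sqrt{u_t}+\sqrt h\big)^2.
$$
Note that $1-\alpha_t=\rho(t+1)/t$, and that $\alpha_t\ge0$ for $t\ge q-1$.

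**Lemma 5 (symmetrization).** Let $\sigma_1,\dots,\sigma_t$ be independent symbols with arbitrary laws $g_1,\dots,g_t$. Let $g=\frac1t\sum_jg_j$ and $U=U(\sigma_1,\dots,\sigma_t)$. Then
$$
\Pr\big[g(U)>\alpha_t|U|+\beta_t\big]\le e^{-h}.
$$

*Proof.* For every $S\subseteq[q]$, the AM–GM inequality gives
$$
\Pr[S\subseteq U]=\prod_{j=1}^t(1-g_j(S))\le(1-g(S))^t\le\prod_{a\in S}(1-g(a))^t.\tag{3}
$$
Let $\xi_a=(t/\rho)\max\{g(a)-\alpha_t,0\}$ and $Y=\sum_{a\in U}\xi_a$. Then $g(U)\le\alpha_t|U|+\rho Y/t$. It therefore suffices to show that
$$
\Pr\big[Y>(\sqrt{u_t}+\sqrt h)^2\big]\le e^{-h}.
$$

If $\xi_a>0$, then $1-g(a)=\rho\big(1+(1-\xi_a)/t\big)$, so $(1-g(a))^t\le\rho^te^{1-\xi_a}$. Let $0<r<1$. Using $e^x-1\le xe^x$ and $xe^{1-x}\le1$, we obtain
$$
(e^{r\xi_a}-1)(1-g(a))^t\le\rho^t\,r\,\xi_a\,e^{1-(1-r)\xi_a}\le\rho^t\frac r{1-r}.
$$
This bound also holds when $\xi_a=0$.

Expand the product
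$$
e^{rY}=\prod_a\big(1+(e^{r\xi_a}-1)\mathbf 1[a\in U]\big).
$$
All coefficients are nonnegative, so we may apply (3) to each term. This gives
$$
\mathbb Ee^{rY}\le\prod_a\big(1+(e^{r\xi_a}-1)(1-g(a))^t\big)\le\exp\Big(\frac{r\,u_t}{1-r}\Big).
$$
Take $r=\sqrt h/(\sqrt{u_t}+\sqrt h)$. Then $ru_t/(1-r)=\sqrt{u_th}$ and $r(\sqrt{u_t}+\sqrt h)^2=\sqrt{u_th}+h$. Markov's inequality finishes the proof. ∎

The next lemma uses a standard consequence of negative association [5]: if $N_a$ counts the occurrences of $a$ among independent random symbols, and the functions $f_a$ are nonnegative and nondecreasing, then
$$
\mathbb E\prod_af_a(N_a)\le\prod_a\mathbb Ef_a(N_a).
$$

**Lemma 6.** If $\sigma$ consists of $t\ge1$ independent symbols with a common law $g$, and $0<\zeta<1$, then
$$
\mathbb E(1-\zeta)^{|U(\sigma)|}\le e^{-\zeta u_t}.
$$

*Proof.* Take $f_a(N)=1-\zeta\mathbf 1[N=0]$. The expectation is at most
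$$
\prod_a\big(1-\zeta(1-g(a))^t\big)\le\exp\Big(-\zeta\sum_a(1-g(a))^t\Big).
$$
By convexity, $\sum_a(1-g(a))^t\ge q\rho^t=u_t$. ∎

## 4. Partitioning into regular pieces

Fix a code $C\subseteq[q]^n$, and put
$$
\theta=\frac1{\ell\ln q}.
$$
Since $\ln q>1$ and $u_\ell\le q-1\le\ell$, we have
$$
1/\theta\ge2,\qquad h\le1/\theta,\qquad t\ln q\le1/\theta\quad\text{for }t\le\ell.\tag{4}
$$

For $X=(x_1,\dots,x_t)\in C^t$, write $X[i]=(x_{1,i},\dots,x_{t,i})$ for its $i$-th column.

A **box** of order $t$ is a product $Q=C_1\times\dots\times C_t$ of nonempty subsets of $C$. A **state** is a pair $(A,Q)$, where $Q$ is a box and $\emptyset\ne A\subseteq Q$. Its potential is
$$
\Phi(A,Q)=\ln|A|-(1-\theta)\ln|Q|.
$$
Since $A\subseteq Q$,
$$
\Phi(A,Q)\le\theta\ln|Q|.\tag{5}
$$
The state is **regular** if every box $Q'\subseteq Q$ satisfies
$$
\frac{|A\cap Q'|}{|A|}\le\left(\frac{|Q'|}{|Q|}\right)^{1-\theta}.
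$$

**Lemma 7.** For every state $(A,Q)$ there are regular states $(A_k,Q_k)$, with $Q_k\subseteq Q$, such that the sets $A_k$ partition $A$ and
$$
\sum_k\frac{|A_k|}{|A|}\,\Phi(A_k,Q_k)\ge\Phi(A,Q)-1.
$$

*Proof.* Start with $R_1=A$. While $R_k\neq\emptyset$, choose a box $Q_k\subseteq Q$ maximizing $|R_k\cap Q_k|/|Q_k|^{1-\theta}$. Put $A_k=R_k\cap Q_k$ and $R_{k+1}=R_k\setminus A_k$. Each $A_k$ is nonempty, so the procedure terminates.

For a box $Q'\subseteq Q_k$ we have $A_k\cap Q'=R_k\cap Q'$. The maximality of $Q_k$ therefore shows that $(A_k,Q_k)$ is regular.

Let $r_k=|R_k|/|A|$. Comparing $Q_k$ with $Q$ gives $\Phi(A_k,Q_k)\ge\Phi(A,Q)+\ln r_k$. Finally, since the logarithm is increasing,
$$
\sum_k\frac{|A_k|}{|A|}\ln r_k=\sum_k(r_k-r_{k+1})\ln r_k\ge\int_0^1\ln r\,dr=-1.\qquad∎
$$

In a regular state, an event about one column that is rare in $Q$ is also rare in $A$.

**Lemma 8.** Let $(A,Q)$ be a regular state of order $t\le\ell$. Let $X$ be uniform on $A$ and $Z$ uniform on $Q$. If $i\in[n]$ and $E\subseteq[q]^t$ satisfy $\Pr[Z[i]\in E]\le e^{-h}$, then
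$$
\Pr[X[i]\in E]\le e^{2-h}.
$$

*Proof.* The tuples of $Q$ whose $i$-th column equals a given $\sigma$ form a box or the empty set. By regularity, Hölder's inequality and (4),
$$
\Pr[X[i]\in E]\le\sum_{\sigma\in E}\Pr[Z[i]=\sigma]^{1-\theta}\le|E|^\theta\Pr[Z[i]\in E]^{1-\theta}\le q^{t\theta}e^{\theta h}e^{-h}\le e^{2-h}.\qquad∎
$$

## 5. Proof of Proposition 4

Let $C$ be an $(s,\ell)$-code of size $m\ge(\ell+1)^4$. We construct random codewords $x_1,\dots,x_{\ell+1}$ that always miss at least $s$ symbols in every coordinate. Two of them must then be equal. We show that this is impossible unless $\ln m\le32\ell^4\delta n$.

### 5.1. A preliminary bound

We first note that
$$
2n\delta\ge1.\tag{6}
$$
Indeed, $\ell+1$ independent uniform codewords are distinct with probability at least $1/2$. When they are distinct, some column misses fewer than $s$ symbols, so its first $\ell$ entries miss at most $s$ symbols. By Lemma 6 and Markov's inequality, this happens in a given column with probability at most $(1-y)^{-s}e^{-yu_\ell}\le\delta$. A union bound gives (6).

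### 5.2. The process

For each state, fix one partition as in Lemma 7. Let $t_0=q-s$, so that $q/2\le t_0\le q-1$. Write
$$
X_t=(x_1,\dots,x_t),\qquad v_t(i)=|U(X_t[i])|.
$$

Choose $x_1,\dots,x_{t_0}$ independently and uniformly from $C$. The initial state is $(C^{t_0},C^{t_0})$. For $t=t_0,\dots,\ell$, round $t$ begins with a state $(A,Q)$ of order $t$ such that $X_t\in A$. It has three steps.

1. **Freeze.** Let $B_t=\{i:v_t(i)\le s\}$. The *label* of $X_t$ is $W=(W_1,\dots,W_n)$, where $W_i=X_t[i]$ for $i\in B_t$ and $W_i=*$ otherwise. Every tuple in $A$ has a label, defined in the same way. Let $A'$ be the set of tuples in $A$ with label $W$, and let
$$
Q'=\{Z\in Q:Z[i]=X_t[i]\text{ for all }i\in B_t\}.
$$
Then $(A',Q')$ is a state, and it is determined by $(A,Q)$ and $W$.

2. **Partition.** In the fixed partition of $(A',Q')$, let $(A'',Q'')$ be the regular state with $X_t\in A''$. Write $Q''=C_1\times\dots\times C_t$.

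3. **Extend.** Using fresh randomness, choose $J\in[t]$ uniformly, put $D_t=C_J$, and choose $x_{t+1}$ uniformly from $D_t$. The next state is $(A''\times D_t,\ Q''\times D_t)$.

The **history** at any point consists of all states, labels and indices $J$ produced so far. It does not record the codewords themselves. The following invariant holds after every step.

> Conditional on the history, the current tuple is uniform on the first component of the current state.

It holds initially. Steps 1 and 2 each reveal which part of an already determined partition contains a uniform element. Step 3 appends an independent uniform element of $D_t$. So each step preserves the invariant. In particular, Steps 1 and 2 select parts with probability proportional to their size.

**Claim A.** We always have $v_{\ell+1}(i)\ge s$ for every $i$.

*Proof.* Initially, $v_{t_0}(i)\ge q-t_0=s$. If $i\notin B_t$, then $v_{t+1}(i)\ge v_t(i)-1\ge s$. If $i\in B_t$, then every word of $C_J$ agrees with $x_J$ in coordinate $i$, because $Q''\subseteq Q'$. Hence $v_{t+1}(i)=v_t(i)$. ∎

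### 5.3. Few coordinates are frozen

**Claim B.** For every $i\in[n]$ and $t_0\le t\le\ell$, we have $\Pr[i\in B_t]\le\delta$.

*Proof.* Fix $i$ and write $v_t=v_t(i)$. This sequence is nonincreasing, so it suffices to show that $\Pr[v_\ell\le s]\le\delta$.

Let $q-1\le t\le\ell-1$, and consider round $t$ just after Step 2. Let $g_j$ be the law of the $i$-th symbol of a uniform word of $C_j$. Put
$$
g=\frac1t\sum_jg_j,\qquad\pi_t=g\big(U(X_t[i])\big).
$$
Let $\mathcal F_t$ be the $\sigma$-field generated by the history up to this point together with $X_t$. Conditional on $\mathcal F_t$, the $i$-th symbol of $x_{t+1}$ has law $g$. Thus $v_{t+1}=v_t-1$ with probability $\pi_t$, and otherwise $v_{t+1}=v_t$.

Let $G_t\in\mathcal F_t$ be the event that $\pi_t\le\alpha_tv_t+\beta_t$. To bound its failure probability, condition on the history alone. This fixes $g_1,\dots,g_t$ and leaves $X_t$ uniform on $A''$. For a uniform tuple in $Q''$, the entries of column $i$ are independent with laws $g_1,\dots,g_t$. Lemmas 5 and 8 therefore give
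$$
\Pr[G_t\text{ fails}]\le e^{2-h}.\tag{7}
$$

Put $d_t=y_{t+1}/(1-y_{t+1})$. Since $\alpha_t\ge0$, on $G_t$ we have
$$
\begin{aligned}
\mathbb E\big[(1-y_{t+1})^{v_{t+1}}\mid\mathcal F_t\big]
&=(1-y_{t+1})^{v_t}(1+d_t\pi_t)\\
&\le(1-y_{t+1})^{v_t}(1+d_t\alpha_t)^{v_t}e^{d_t\beta_t}\\
&=(1-y_t)^{v_t}e^{d_t\beta_t}.
\end{aligned}
$$
The last equality uses $y_t=(1-\alpha_t)y_{t+1}$.

Define
$$
M_t=(1-y_t)^{v_t}\prod_{k=q-1}^{t-1}\mathbf 1[G_k]\qquad(q-1\le t\le\ell).
$$
We have shown that $\mathbb EM_{t+1}\le e^{d_t\beta_t}\,\mathbb EM_t$.

To bound $\mathbb EM_{q-1}$, note that $v_{q-1}\ge v_{t_0}-(s-1)$ and $u_{t_0}\ge u_{q-1}$. Applying Lemma 6 to the first $t_0$ words gives
$$
\mathbb EM_{q-1}\le(1-y_{q-1})^{-(s-1)}e^{-y_{q-1}u_{q-1}}=(1-y_{q-1})^{-(s-1)}\exp\Big(-\frac{\ell}{q-1}\,yu_\ell\Big).
$$

Next, $\beta_t=(u_{t+1}/t)\big(1+\sqrt{h/u_t}\big)^2$ and $y_{t+1}u_{t+1}=y\ell u_\ell/(t+1)$. Hence
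$$
d_t\beta_t=yu_\ell\cdot\frac{\ell}{t(t+1)}\cdot\frac{\big(1+\sqrt{h/u_t}\big)^2}{1-y_{t+1}}.
$$
The sum $\sum_{t=q-1}^{\ell-1}\ell/(t(t+1))$ telescopes to $\ell/(q-1)-1$. By (1),
$$
\sum_{t=q-1}^{\ell-1}d_t\beta_t=yu_\ell\Big(\frac\ell{q-1}-1+\eta\Big).
$$
Combining these estimates,
$$
\mathbb EM_\ell\le(1-y_{q-1})^{-(s-1)}\exp\big(-(1-\eta)yu_\ell\big).
$$

If $v_\ell\le s$ and all the events $G_t$ hold, then $M_\ell\ge(1-y)^s$. Markov's inequality and a union bound using (7) now give $\Pr[v_\ell\le s]\le\delta$. ∎

### 5.4. The subcodes remain large

**Claim C.** For $t_0\le t\le\ell$, we have $\mathbb E\ln(m/|D_t|)\le8\ell^3\delta n$.

*Proof.* We first bound the Shannon entropy of the label in round $t$. Let $b=\Pr[i\in B_t]$, so that $b\le\delta$ by Claim B. The variable $W_i$ equals $*$ with probability $1-b$, and has at most $q^t$ other values. Therefore
$$
H(W_i)\le b\ln(e/b)+bt\ln q\le e^{-h}+bh+bt\ln q\le3\delta/\theta.
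$$
The second inequality follows from $1+\ln x\le x$ with $x=e^{-h}/b$; the case $b=0$ is trivial. The third uses (4) and $e^{-h}\le\delta$. By subadditivity, $H(W)\le3n\delta/\theta$.

Since $Q'\subseteq Q$, Step 1 lowers the potential by at most $\ln(|A|/|A'|)$. By the invariant, the expectation of this quantity is the conditional entropy of $W$ given the preceding history. This is at most $H(W)$. By Lemma 7, Step 2 lowers the expected potential by at most $1$. By (6) and (4), $1\le2n\delta\le n\delta/\theta$. Hence
$$
\mathbb E\Phi(A'',Q'')\ge\mathbb E\Phi(A,Q)-4n\delta/\theta.\tag{8}
$$

For the states of round $t$, put
$$
\varphi_t=\frac1t\,\mathbb E\Phi(A,Q),\qquad\varphi''_t=\frac1t\,\mathbb E\Phi(A'',Q'').
$$
Since $J$ is uniform, (5) gives
$$
\theta\,\mathbb E\ln|D_t|=\frac\theta t\,\mathbb E\ln|Q''|\ge\varphi''_t.\tag{9}
$$
Step 3 raises the potential by exactly $\theta\ln|D_t|$. So for $t<\ell$,
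$$
(t+1)\varphi_{t+1}=t\varphi''_t+\theta\,\mathbb E\ln|D_t|\ge(t+1)\varphi''_t.
$$

We thus have $\varphi_{t+1}\ge\varphi''_t$, while (8) gives $\varphi''_t\ge\varphi_t-4n\delta/(\theta t)$. Initially, $\varphi_{t_0}=\theta\ln m$. By induction and (9),
$$
\mathbb E\ln\frac m{|D_t|}\le\frac{4n\delta}{\theta^2}\sum_{k=t_0}^t\frac1k\le4n\delta\,\ell^2(\ln q)^2\cdot\frac{2\ell}q\le8\ell^3\delta n.
$$
Here we used $t_0\ge q/2$ and $(\ln q)^2\le q$. ∎

### 5.5. Conclusion

The variable $\ln(m/|D_t|)$ is nonnegative. By Claim C and Markov's inequality,
$$
\Pr\big[|D_t|<\sqrt m\big]\le\frac{16\ell^3\delta n}{\ln m}.
$$
Conditional on $D_t$ and $X_t$, the word $x_{t+1}$ is uniform on $D_t$. Hence
$$
\Pr\big[x_{t+1}\in\{x_1,\dots,x_t\}\big]\le\frac t{\sqrt m}+\frac{16\ell^3\delta n}{\ln m}.
$$
This also holds for $1\le t<t_0$, where the probability is at most $t/m$.

By Claim A and the definition of an $(s,\ell)$-code, the words $x_1,\dots,x_{\ell+1}$ are never all distinct. Summing over $1\le t\le\ell$ gives
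$$
1\le\frac{\ell(\ell+1)}{2\sqrt m}+\frac{16\ell^4\delta n}{\ln m}\le\frac12+\frac{16\ell^4\delta n}{\ln m}.
$$
This proves Proposition 4. ∎

## 6. Estimating the error term

Since $e^{-1/(q-1)}\le\rho\le e^{-1/q}$, we have $ue^{-\lambda/(q-1)}\le u_\ell\le u$. Also $u\lambda/(q-1)\le\frac32\lambda e^{-\lambda}<1$. Therefore
$$
u-1\le u_\ell\le u.\tag{10}
$$

**Lemma 9.** Let $\gamma=\sqrt{h/u_\ell}\in(0,1]$. The following hold with absolute implied constants.

(i) $\displaystyle\eta=O\Big(\frac1\lambda\Big(\gamma+\frac y{1-y}\Big)\Big)$.

(ii) If $4\le\lambda\le q$ and $y=1-1/\lambda$, then $\displaystyle\eta=O\Big(\frac{\ln\lambda}\lambda\Big)$.

*Proof.* If $\ell=q-1$, then $\eta=0$. Otherwise, index the terms of (1) by
$$
z=\frac{\ell-t-1}q\in\Big\{0,\frac1q,\frac2q,\dots,\lambda-1\Big\}.
$$
Since $\lambda-z\ge1$, we have $\ell/(t+1)=\lambda/(\lambda-z)\le1+z$. It follows that
$$
\frac\ell{t(t+1)}\le\frac{2(1+z)^2}{\lambda q},\qquad\sqrt{h/u_t}\le\gamma e^{-z/2},\qquad y_{t+1}\le y\,\frac{\lambda}{\lambda-z}\,e^{-z}.
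$$
For $0\le x\le1$ and $0\le w<1$,
$$
\frac{(1+x)^2}{1-w}-1\le3x+\frac{4w}{1-w}.
$$
Consequently,
$$
\eta\le\frac2\lambda\cdot\frac1q\sum_z(1+z)^2\left(3\gamma e^{-z/2}+\frac{4y_{t+1}}{1-y_{t+1}}\right).\tag{11}
$$
Each half-open unit interval contains at most $q$ values of $z$, so
$$
\frac1q\sum_z(1+z)^3e^{-z/4}=O(1).\tag{12}
$$

For (i), substitute the bound $y_{t+1}/(1-y_{t+1})\le y(1+z)e^{-z}/(1-y)$ into (11), and apply (12).

For (ii), the function $z\mapsto\ln(\lambda/(\lambda-z))-z/2$ is convex on $[0,\lambda-1]$. For $\lambda\ge4$ it is nonpositive at both endpoints, and hence throughout. Thus
$$
y_{t+1}\le ye^{-z/2}\le e^{-(1/\lambda+z/2)}.
$$
Using $e^x-1\ge xe^{x/2}$ for $x\ge0$, we get
$$
\frac{y_{t+1}}{1-y_{t+1}}\le\frac{e^{-z/4}}{1/\lambda+z/2}.
$$
Treating $z\le1$ and $z>1$ separately, and using (12) for the latter,
$$
\frac1q\sum_z\frac{(1+z)^2e^{-z/4}}{1/\lambda+z/2}\le\frac{4\lambda}q+4\int_0^1\frac{dz}{1/\lambda+z/2}+O(1)=O(\ln\lambda).
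$$
Substituting into (11) proves (ii). ∎

## 7. Random codes

We include the standard lower bound for completeness. Let $1\le s\le q/2$ and $\ell\ge q-1$. Let $p$ be the probability that $\ell+1$ independent uniform symbols miss fewer than $s$ symbols.

**Lemma 10.** For every $n$ there is an $(s,\ell)$-code of length $n$ and size at least $\lfloor e^{pn/\ell}\rfloor/(2\ell)$. In particular, $\operatorname{cap}_s(q,\ell)\ge p/\ell$.

*Proof.* Choose $M=\lfloor e^{pn/\ell}\rfloor$ independent uniform words. Call a set of $\ell+1$ indices *bad* if its words miss at least $s$ symbols in every coordinate. The expected number of bad sets is at most $\binom M{\ell+1}e^{-pn}\le M/2$.

Fix an outcome with at most $M/2$ bad sets, and delete one index from each. No word now occurs more than $\ell$ times, since $\ell+1$ copies of one word would form a bad set. The distinct remaining words form the required code. ∎

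**Lemma 11.** If $\lambda\ge2$, there is a number $w=e^{-\lambda}\big(1+O(\lambda e^{-\lambda})\big)$, with $0<w<1/2$, such that
$$
p\ge\frac1{\ell+1}\binom q{s-1}w^{s-1}(1-w)^q.
$$
If $\lambda<2$, then $p\ge\exp(-e^2u)$.

*Proof.* If $\lambda<2$, then $p\ge q!/q^q\ge e^{-q}$ and $q\le e^2u$.

Suppose that $\lambda\ge2$. Put $\mu=\lambda(1-2e^{-\lambda})$ and $w=e^{-\mu}=e^{-\lambda}\exp(2\lambda e^{-\lambda})$. Since $2\lambda e^{-\lambda}\le4e^{-2}<\ln2$, we have $w\le2e^{-\lambda}<1/2$. Hence $\mu/(1-w)\le\lambda$.

Take an infinite sequence of independent uniform symbols, and an independent Poisson variable $N$ with mean $q\mu$. The symbol counts among the first $N$ terms are independent Poisson variables with mean $\mu$. Let $F$ be the event that exactly $s-1$ of these counts vanish. Then
$$
\Pr[F]=\binom q{s-1}w^{s-1}(1-w)^{q-s+1},\qquad\mathbb E[N\mid F]=\frac{(q-s+1)\mu}{1-w}\le\ell.
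$$
By Markov's inequality, $\Pr[N\le\ell\mid F]\ge1/(\ell+1)$. If $F$ holds and $N\le\ell$, then the first $\ell+1$ terms miss fewer than $s$ symbols. ∎

## 8. Proofs of the main results

### Proof of Theorem 1

Take $s=1$. Suppose first that $\ell\le q\ln q$.

*Lower bounds.* For $\lambda\ge2$, Lemma 11 gives
$$
\ln(\ell/p)\le u\big(1+O(\lambda e^{-\lambda})\big)+O(\ln q).\tag{13}
$$
For $\lambda<2$, it gives $\ln(\ell/p)\le e^2u+O(\ln q)$. By Lemma 10, these estimates imply the lower bounds on capacity in both (a) and (b).

*Upper bound in (a).* Let $y=\gamma\le1/2$ be a sufficiently small absolute constant, and let $h=\gamma^2u_\ell$. Since $\lambda\ge2/3$, Lemma 9(i) gives $\eta\le1/2$. By (2),
$$
\delta\le\ell e^{2-\gamma^2u_\ell}+2e^{-\gamma u_\ell/2}.
$$
Proposition 4 and (10) give the upper bound in (a), with $c=\gamma^2$.

*Upper bound in (b).* For $\lambda<4$, this follows from (a) after increasing $K$. For $\lambda\ge4$, take $y=1-1/\lambda$ and $h=u_\ell$. Then
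$$
\delta\le(e^2\ell+\lambda)\exp\big(-u_\ell+(\eta+1/\lambda)u_\ell\big).
$$
Since $\lambda\le\ln q\le q$, Lemma 9(ii) applies. Together with (10), it yields
$$
\ln(32\ell^4\delta)\le-u+O\Big(\frac{\ln\lambda}\lambda\,u\Big)+O(\ln q).\tag{14}
$$
Proposition 4 gives the required bound.

Finally, suppose that $\ell>q\ln q$, so that $u<1$. Capacity is nondecreasing in $\ell$. By the case already proved,
$$
q^{-O(1)}\le\operatorname{cap}(q,\lfloor q\ln q\rfloor)\le\operatorname{cap}(q,\ell)\le\ln q.
$$
Both (a) and (b) follow. ∎

### Proof of Corollary 2

In (i) we have $u=(1+o(1))q^{1-\varepsilon}$, $\lambda\to\infty$ and $\ln q=o(u)$. The formula for the capacity follows from Theorem 1(b).

Let $m\ge(\ell+1)^4$. Proposition 4 and (14) give the lower bound on $n(m,q,\ell)$. Lemma 10 gives
$$
n(m,q,\ell)\le\big\lceil(\ell/p)\ln(2\ell m)\big\rceil.
$$
The upper bound follows from (13), since $\ln(2\ell m)\le2\ln m$.

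For (ii), Theorem 1(a) shows that $\operatorname{cap}(q,\ell)\ge q^{-O(1)}$ if and only if $u=O(\ln q)$. This is equivalent to $\lambda\ge\ln q-\ln\ln q-O(1)$. ∎

### Proof of Theorem 3

The hypotheses imply that $u=o(q)$. For large $q$ they also imply that $\ell\le q\ln q$ and $s\le q/2$. In particular, $\ln\ell=o(u)$.

For the upper bound, fix $y\in(0,1)$ and take $h=u_\ell$. Lemma 9(i) gives $\eta=o(1)$. Also $y_{q-1}=O(\lambda e^{-\lambda})=o(1)$, so $(1-y_{q-1})^{-(s-1)}=e^{o(u)}$. Thus (2) and (10) give
$$
\delta\le e^{-(1+o(1))u}+\exp\big(-(y+\kappa\ln(1-y)+o(1))u\big).
$$
Since $y+\kappa\ln(1-y)<1$, Proposition 4 yields
$$
\liminf_{q\to\infty}\frac1u\ln\frac1{\operatorname{cap}_s(q,\ell)}\ge y+\kappa\ln(1-y).
$$
Take $y=1-\kappa$ if $\kappa>0$, and let $y\to1$ if $\kappa=0$. The right side becomes $1-\kappa+\kappa\ln\kappa$.

For the lower bound, put $k=s-1$, and let $w$ be as in Lemma 11. Then $(1-w)^q=e^{-(1+o(1))u}$ and $(q-k)w=(1+o(1))u$. Since $k/u\to\kappa$, Stirling's formula gives
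$$
\binom qkw^k\ge\frac{((q-k)w)^k}{k!}=\exp\big((\kappa-\kappa\ln\kappa+o(1))u\big).
$$
By Lemmas 10 and 11,
$$
\operatorname{cap}_s(q,\ell)\ge\exp\big(-(1-\kappa+\kappa\ln\kappa+o(1))u\big).\qquad∎
$$
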